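\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\hW}{\widehat{\mathbb{W}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}

\begin{document}

\title[Physical Brownian motion as a rough path: a short proof]{Physical Brownian motion in a magnetic field: a short proof of the rough path limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charged Brownian particle in a magnetic field converges, as its mass tends to zero, to a Brownian rough path whose area differs from L\'evy's by a linear drift. We give a short proof of this theorem of Friz, Gassiat and Lyons, with convergence in every $L^q$, in the H\"older rough path metric, and at the full rate. It\^o's product rule gives a closed formula for the error in the iterated integrals. The formula contains a single stochastic integral, and all its other terms are bounded path by path. No ergodic theorem, Wick formula, Wiener chaos estimate or convergence criterion for rough paths is needed. The same argument gives twice the rate for the iterated integrals and applies to non-Gaussian forcing.
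\end{abstract}

\subjclass[2020]{Primary 60L20; Secondary 60H10}
\keywords{Physical Brownian motion, small mass limit, L\'evy's area, Lyapunov equation}
\maketitle

\section{Introduction}

Consider a particle of mass $m$ which is slowed by friction, deflected by a constant magnetic field and driven by white noise. The first two forces are linear in the velocity, so the equation of motion is $m\ddot X=-M\dot X+\dot W$. In terms of the momentum $P=m\dot X$, and for a particle starting at rest at the origin,
\begin{equation}\label{eq:sde}
dX=\frac1m P\,dt,\qquad dP=-\frac1m MP\,dt+dW,\qquad X_0=P_0=0 .
\end{equation}
Here $W$ is a standard Brownian motion in $\R^n$. We assume only that $M$ is a real $n\times n$ matrix whose eigenvalues have strictly positive real part, so that $e^{-uM}$ decays exponentially as $u\to\infty$. The path $Z:=MX$ is continuously differentiable, and \eqref{eq:sde} says that
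\begin{equation}\label{eq:Z}
Z=W-P,\qquad \dot Z=\frac1m MP .
\end{equation}

As $m\to0$ the momentum vanishes and $Z$ tends to $W$. Friz, Gassiat and Lyons \cite{FGL} proved that the iterated integrals of $Z$ also converge, but in general not to those of $W$. Write $f_{s,t}=f_t-f_s$ for the increments of a path and $a\otimes b=ab^*$ for vectors $a,b$. The two iterated integrals are
\[
\ZZ_{s,t}=\int_s^t Z_{s,r}\otimes dZ_r,\qquad
\WW_{s,t}=\int_s^t W_{s,r}\otimes\circ\, dW_r ,
\]
and the limit of the first is
\[
\hW_{s,t}=\WW_{s,t}+(t-s)\Gamma,\qquad
\Gamma=\frac12(MC-CM^*),\qquad
C=\int_0^\infty e^{-uM}e^{-uM^*}du .
\]
Stochastic integrals without $\circ$ are It\^o integrals.

Our proof starts from an exact expression for $\ZZ-\hW$. It involves a martingale $N$ and a linear map $\Lambda$ on matrices,
\[
N_t=\int_0^t P_r\otimes dW_r,\qquad
\Lambda(A)=M\int_0^\infty e^{-uM}A\,e^{-uM^*}du .
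\]
Note that $\Lambda$ does not depend on $m$.

\begin{proposition}\label{prop:error}
Let $m>0$. Almost surely, for all $0\le s\le t$,
\begin{equation}\label{eq:error}
\ZZ_{s,t}-\hW_{s,t}
=P_s\otimes W_{s,t}-Z_{s,t}\otimes P_t-N_{s,t}
+\Lambda\big(N_{s,t}+N_{s,t}^*-(P\otimes P)_{s,t}\big).
\end{equation}
\end{proposition}

Every term on the right contains the small quantity $P$, and none contains a factor $1/m$. This leads directly to the main theorem of \cite{FGL}, which we state with a separate rate for each level. Fix $T<\infty$ and put
\[
\|F\|_\gamma=\sup_{0\le s<t\le T}\frac{|F_{s,t}|}{(t-s)^\gamma},
\]
where $|\cdot|$ is the Euclidean norm of a vector or matrix.

\begin{theorem}\label{thm:main}
Let all eigenvalues of $M$ have strictly positive real part, and let $(X,P)$ solve \eqref{eq:sde}. For $1/3<\alpha<\beta<1/2$ and $1\le q<\infty$ there is a constant $c=c(n,M,T,\alpha,\beta,q)$ such that, for all $m>0$,
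\[
\big\|\,\|MX-W\|_\alpha\big\|_{L^q}\le c\,m^{\beta-\alpha},
\qquad
\big\|\,\|\ZZ-\hW\|_{2\alpha}\big\|_{L^q}\le c\,m^{2(\beta-\alpha)} .
\]
In particular, as $m\to0$, the $\alpha$-H\"older rough path distance between $(MX,\ZZ)$ and $(W,\hW)$ tends to zero in $L^q$, at a rate arbitrarily close to $1/2-\alpha$.
\end{theorem}

\begin{remark}
Besides It\^o's product rule, the proof uses three textbook facts, stated as (A)--(C) in the appendix. They are the Burkholder--Davis--Gundy inequality, the classical Kolmogorov criterion, and the H\"older regularity of the Brownian rough path $(W,\WW)$. Each is used once, and none involves $m$ or $M$.
\end{remark}

The mechanism behind \eqref{eq:error} is easiest to see in the planar example discussed in \cite[Section 11.7.7]{PS} and \cite{FGL}.

\begin{example}
Let $n=2$ and $M=\left(\begin{smallmatrix}1&b\\-b&1\end{smallmatrix}\right)$, so that $C=I/2$ and $\Gamma^{12}-\Gamma^{21}=b$. The integration by parts \eqref{eq:parts} below shows that the extra area comes from the time integral of
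\[
\dot Z^1P^2-\dot Z^2P^1=\frac bm|P|^2 .
\]
This integral need not be estimated, because it is given by the energy balance
\[
\frac1m|P|^2\,dt=dt+P\cdot dW-\frac12\,d|P|^2 .
\]
The first term on the right produces the correction $b(t-s)$, and the other two are small with $P$. For general $M$ one replaces $|P|^2$ by $P\otimes P$.
\end{example}

We close the introduction with a comparison to earlier proofs. The argument of \cite{FGL}, also presented in \cite[Section 3.4]{FH}, identifies the limit at fixed times by the ergodic theorem. It then obtains uniform bounds from Wick's formula and the equivalence of moments in Wiener chaos, and concludes by interpolation. The rate in \cite{FGL} takes a second Wick computation and a Kolmogorov criterion for the distance between two rough paths \cite[Theorem A.13]{FV}.

The most direct earlier proof we know is that of Bruned, Chevyrev and Friz \cite[Section 2]{BCF}, who also let the field grow as $m\to0$. It avoids the ergodic theorem, but still relies on Wick computations, the chaos estimate and \cite[Theorem A.13]{FV}. Their $L^2$ bound on $\ZZ_{s,t}-\hW_{s,t}$ at fixed $s,t$ has the same shape as our pathwise bound \eqref{eq:key}, and already reflects the faster convergence of the second level.

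There are also non-Gaussian approaches, aimed at more general models. Deuschel, Orenshtein and Perkowski \cite{DOP} prove convergence in law, in $p$-variation, for additive functionals of stationary Markov processes. Zhao, Liu and Wang \cite{ZLW} allow a position-dependent $M$ with positive definite symmetric part. They combine uniform moment bounds, averaging through a Poisson equation, and interpolation; their theorem states no rate.

Several ingredients below come from this literature. The integration by parts \eqref{eq:parts} is from \cite{FGL}, where a version of the bound \eqref{eq:P}, with a logarithmic loss, also appears in the discussion of deterministic forcing. Applying It\^o's formula to $P\otimes P$ and solving the resulting Lyapunov equation is the method by which Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} find the noise-induced drift in the small mass limit. The Poisson equation in \cite{ZLW} is another form of this idea, and \cite{ZLW} also separates the cases $t-s\le m$ and $t-s>m$ in its moment bounds. What we add is to assemble these into the formula \eqref{eq:error} on every interval and to estimate it pathwise. The limit, the H\"older bounds and the rate then come from one inequality.

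\section{Proof of Theorem \ref{thm:main}}

We first derive the error formula and then estimate it.

\begin{proof}[Proof of Proposition \ref{prop:error}]
Integrating the derivative of $u\mapsto e^{-uM}Ae^{-uM^*}$ over $[0,\infty)$ gives
\begin{equation}\label{eq:lyap}
\Lambda(MA+AM^*)=MA\qquad\text{for every matrix }A .
\end{equation}
For $A=I$ the same integration gives $MC+CM^*=I$. Hence $\Lambda(I)=MC=\frac12I+\Gamma$, and in It\^o form
\begin{equation}\label{eq:ito}
\hW_{s,t}=\int_s^tW_{s,r}\otimes dW_r+(t-s)\Lambda(I).
\end{equation}

In the definition of $\ZZ$, write $dZ=dW-dP$ and integrate the $dP$ term by parts. There is no bracket term, since $Z$ is $C^1$. Using $Z=W-P$ again in the $dW$ term,
\begin{equation}\label{eq:parts}
\ZZ_{s,t}=\int_s^tW_{s,r}\otimes dW_r-N_{s,t}+P_s\otimes W_{s,t}
-Z_{s,t}\otimes P_t+\int_s^t\dot Z_r\otimes P_r\,dr .
\end{equation}
To compute the last integral, apply It\^o's product rule with $dP=dW-\dot Z\,dt$:
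\[
\int_s^t\big(\dot Z_r\otimes P_r+P_r\otimes\dot Z_r\big)\,dr
=(t-s)I+N_{s,t}+N_{s,t}^*-(P\otimes P)_{s,t}.
\]
With $A=P_r\otimes P_r/m$, we have $\dot Z_r\otimes P_r=MA$ and $P_r\otimes\dot Z_r=AM^*$ by \eqref{eq:Z}. Applying $\Lambda$ to both sides and using \eqref{eq:lyap} therefore gives
\begin{equation}\label{eq:balance}
\int_s^t\dot Z_r\otimes P_r\,dr
=(t-s)\Lambda(I)+\Lambda\big(N_{s,t}+N_{s,t}^*-(P\otimes P)_{s,t}\big).
\end{equation}
Insert this in \eqref{eq:parts} and subtract \eqref{eq:ito}. All terms are continuous in $(s,t)$, so one null set serves for all $s\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Increasing $q$ if necessary, assume $\beta<1/2-1/q$. We write $\lesssim$ for inequality up to a deterministic constant depending only on $n,M,T,\alpha,\beta,q$. The random variable
\[
K=\|W\|_\beta+\|\hW\|_{2\beta}^{1/2}
\]
does not depend on $m$. It has moments of all orders, by (C) and because $2\beta<1$.

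\smallskip
\emph{Step 1: $P$ and $N$ are small.}
By \eqref{eq:Z}, $Z$ solves the linear ODE $m\dot Z=M(W-Z)$ with $Z_0=0$. Thus $Z_t=\int_0^{t/m}Me^{-uM}W_{t-mu}\,du$. Since $\int_0^\infty Me^{-uM}du=I$ and $W_0=0$,
\[
P_t=W_t-Z_t=\int_0^\infty Me^{-uM}\big(W_t-W_{(t-mu)\vee0}\big)\,du .
\]
The increment of $W$ has norm at most $K(mu)^\beta$. So for all $t\le T$,
\begin{equation}\label{eq:P}
|P_t|\lesssim Km^\beta,\qquad |\dot Z_t|\lesssim Km^{\beta-1}.
\end{equation}
Now (A) gives $\|N_{s,t}\|_{L^q}\lesssim m^\beta(t-s)^{1/2}$, and then (B) shows that
\begin{equation}\label{eq:N}
L_m:=m^{-\beta}\|N\|_\beta\qquad\text{satisfies}\qquad\|L_m\|_{L^q}\lesssim1 .
\end{equation}

\smallskip
\emph{Step 2: a pathwise bound.}
Let $0\le s<t\le T$ and $h=t-s$. We claim that
\begin{equation}\label{eq:key}
|P_{s,t}|\lesssim K\,(h\wedge m)^\beta,\qquad
|\ZZ_{s,t}-\hW_{s,t}|\lesssim(K^2+L_m)\,h^\beta(h\wedge m)^\beta .
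\end{equation}

If $h\le m$, no cancellation is needed. By \eqref{eq:P}, the length $\ell$ of the path $Z$ over $[s,t]$ satisfies $\ell\lesssim Km^{\beta-1}h\le Kh^\beta$. The claim follows from
\[
|P_{s,t}|\le|W_{s,t}|+\ell,\qquad|\ZZ_{s,t}|\le\ell^2,\qquad|\hW_{s,t}|\le K^2h^{2\beta}.
\]

If $h>m$, then \eqref{eq:P} gives $|P_{s,t}|\lesssim Km^\beta$, and hence $|Z_{s,t}|\le|W_{s,t}|+|P_{s,t}|\lesssim Kh^\beta$. The claim follows from \eqref{eq:error}, because
\[
|P_s\otimes W_{s,t}|+|Z_{s,t}\otimes P_t|+|(P\otimes P)_{s,t}|\lesssim K^2h^\beta m^\beta,
\qquad|N_{s,t}|\le L_mh^\beta m^\beta .
\]

\smallskip
\emph{Step 3: conclusion.}
For $\theta\in[0,\beta]$ we have $(h\wedge m)^\beta\le h^\theta m^{\beta-\theta}$. Use this in \eqref{eq:key}, with $\theta=\alpha$ in the first bound and $\theta=2\alpha-\beta$ in the second. Both values lie in $[0,\beta]$, as $1/3<\alpha<\beta<1/2$. Since $MX-W=-P$, we obtain
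\[
\|MX-W\|_\alpha\lesssim K\,m^{\beta-\alpha},\qquad
\|\ZZ-\hW\|_{2\alpha}\lesssim(K^2+L_m)\,m^{2(\beta-\alpha)} .
\]
Take $L^q$ norms and use \eqref{eq:N}.
\end{proof}

\section{Applications and remarks}

Nothing in this section is needed for Theorem \ref{thm:main}. We keep the notation of its proof.

\begin{remark}[The exponents are optimal]
The rate $1/2-\alpha$ was expected in \cite{FGL} to be best possible. Scaling confirms this, and does the same for the rate $1-2\alpha$ at the second level. The processes $m^{-1/2}(W,Z,P)_{mt}$ satisfy \eqref{eq:Z} with mass one. Let $\xi$ and $\eta$ denote $P_1$ and $\ZZ_{0,1}-\hW_{0,1}$ for mass one. For $m\le T$, the single interval $[0,m]$ gives
\[
\big\|\,\|MX-W\|_\alpha\big\|_{L^q}\ge m^{1/2-\alpha}\|\xi\|_{L^q},\qquad
\big\|\,\|\ZZ-\hW\|_{2\alpha}\big\|_{L^q}\ge m^{1-2\alpha}\|\eta\|_{L^q}.
\]
Both constants are positive. Indeed, for mass one the Gaussian vectors
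\[
\xi=W_1-Z_1=\int_0^1e^{-(1-r)M}dW_r,\qquad W_1+Z_1=\int_0^1\big(2I-e^{-(1-r)M}\big)dW_r
\]
are almost surely non-zero. Hence so is $\eta+\eta^*=Z_1\otimes Z_1-W_1\otimes W_1$.
\end{remark}

The same estimates show that the momentum converges to a pure area rough path, as stated in \cite[Proposition 1]{FGL}. As in \cite{BCF}, we use the Stratonovich lift; the It\^o lift differs from it by $\frac12(t-s)I$. The first level, $P=W-MX$, is covered by Theorem \ref{thm:main}.

\begin{proposition}
Let $\PP_{s,t}=\int_s^tP_{s,r}\otimes\circ\,dP_r$ and $D_{s,t}=\PP_{s,t}-(t-s)\Gamma$. Under the assumptions of Theorem \ref{thm:main},
\[
\big\|\,\|D\|_{2\alpha}\big\|_{L^q}\lesssim m^{2(\beta-\alpha)} .
\]
\end{proposition}

\begin{proof}
By Step 3 it suffices to show that $|D_{s,t}|\lesssim(1+K^2+L_m)h^\beta(h\wedge m)^\beta$. For $h\le m$, use $P=W-Z$ and integration by parts to write
\[
D_{s,t}=\hW_{s,t}-2h\Gamma-\int_s^t\dot Z_r\otimes W_{r,t}\,dr-\int_s^tP_{s,r}\otimes\dot Z_r\,dr .
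\]
Both integrals are $\lesssim\ell Kh^\beta\lesssim K^2h^{2\beta}$, and the first two terms are $\lesssim(1+K^2)h^{2\beta}$. For $h>m$, let $R_{s,t}$ be the last term in \eqref{eq:balance}. The transpose of \eqref{eq:balance} reads $\int_s^tP_r\otimes\dot Z_r\,dr=h(\frac12I-\Gamma)+R_{s,t}^*$, and therefore
\[
D_{s,t}=N_{s,t}-R_{s,t}^*-P_s\otimes P_{s,t}.
\]
As in Step 2, each term is $\lesssim(K^2+L_m)h^\beta m^\beta$.
\end{proof}

The proof of Theorem \ref{thm:main} did not use that $P$ is Gaussian or Markov, so the forcing can be more general.

\begin{proposition}
In \eqref{eq:sde}, replace $W$ by $U_t=\int_0^tb_r\,dr+\int_0^t\sigma_r\,dW_r$, where $b$ and $\sigma$ are progressively measurable and bounded by a constant. Then the estimates of Theorem \ref{thm:main} hold, with $c$ depending also on that constant, when $(W,\hW)$ is replaced by $(U,\widehat\UU)$, where
\[
\widehat\UU_{s,t}=\int_s^tU_{s,r}\otimes dU_r+\Lambda\Big(\int_s^t\sigma_r\sigma_r^*\,dr\Big).
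\]
\end{proposition}

\begin{proof}
Put $N_t=\int_0^tP_r\otimes dU_r$. In It\^o's product rule the bracket $(t-s)I$ becomes $\int_s^t\sigma_r\sigma_r^*\,dr$, so \eqref{eq:error} holds for $(U,\widehat\UU)$. By (A), $\|U_{s,t}\|_{L^p}\le c_p(t-s)^{1/2}$ for all $p\ge2$. A second use of (A) gives $\|\widehat\UU_{s,t}\|_{L^p}\le c_p(t-s)$. The pair satisfies Chen's relation, so by (C) the variable $K=\|U\|_\beta+\|\widehat\UU\|_{2\beta}^{1/2}$ has all moments. Steps 1--3 now apply unchanged.
\end{proof}

\section{Appendix: rough paths and standard estimates}

For $1/3<\alpha<1/2$, an $\alpha$-H\"older rough path is a pair $(U,\UU)$ with $\|U\|_\alpha+\|\UU\|_{2\alpha}<\infty$ which satisfies Chen's relation
\[
\UU_{s,t}=\UU_{s,u}+\UU_{u,t}+U_{s,u}\otimes U_{u,t}.
\]
The distance between $(U,\UU)$ and $(V,\mathbb V)$ is $\|U-V\|_\alpha+\|\UU-\mathbb V\|_{2\alpha}$. In \cite{FGL} the suprema also run over $s>t$. This makes no difference in Theorem \ref{thm:main}. Indeed, both $(Z,\ZZ)$ and $(W,\hW)$ satisfy $\UU_{s,t}+\UU_{s,t}^*=U_{s,t}\otimes U_{s,t}$, so Chen's relation gives $\UU_{t,s}=\UU_{s,t}^*$.

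We have used the following facts, in which $0\le s\le t\le T$.

\medskip
\noindent\textbf{(A)} \emph{The Burkholder--Davis--Gundy inequality} \cite[Chapter IV, \S4]{RY}, combined with Minkowski's inequality. If $q\ge2$ and $H$ is a continuous adapted process in $\R^n$, then
\[
\Big\|\int_s^tH_r\otimes dW_r\Big\|_{L^q}\le c(n,q)\,(t-s)^{1/2}\sup_{s\le r\le t}\|H_r\|_{L^q}.
\]
The same holds with $b\,dr+\sigma\,dW$ in place of $dW$, for bounded progressively measurable $b$ and $\sigma$. The constant then depends also on their bounds and on $T$.

\medskip
\noindent\textbf{(B)} \emph{Kolmogorov's criterion} \cite[Chapter I, Theorem 2.1]{RY}, \cite[Appendix A]{FV}. Let $F$ be a continuous process in a Euclidean space with $\|F_t-F_s\|_{L^q}\le a\,(t-s)^{1/2}$, and let $0<\beta<1/2-1/q$. Then $\big\|\,\|F\|_\beta\big\|_{L^q}\le c(\beta,q,T)\,a$.

\medskip
\noindent\textbf{(C)} \emph{Regularity of the Brownian rough path} \cite[Chapter 3]{FH}. For $0<\beta<1/2$, the variables $\|W\|_\beta$ and $\|\WW\|_{2\beta}$ have moments of all orders. More generally, by \cite[Theorem 3.1]{FH}, this holds for any continuous random pair $(U,\UU)$ which satisfies Chen's relation and, for every $p<\infty$, the bounds $\|U_{s,t}\|_{L^p}\le c_p(t-s)^{1/2}$ and $\|\UU_{s,t}\|_{L^p}\le c_p(t-s)$. Theorem \ref{thm:main} needs only the Brownian case.

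\end{document}
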